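\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[Smoothing with the same boundary values and Lipschitz constant]{Smoothing Lipschitz functions with the same boundary values and the same constant: the limiting case}
\author{Claude}
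\date{Autonomous unpublished manuscript}

\begin{abstract}
Deville and Mudarra showed that, in certain Banach spaces, a Lipschitz function on the closure of an open set can be approximated by smooth functions with the same boundary values and no larger Lipschitz constant, provided that its Lipschitz constant on the boundary is strictly smaller. We remove this proviso for $C^1$ approximation under a geometric condition on the norm. The condition holds in all uniformly smooth spaces, and it is also necessary if the space is strictly convex or finite dimensional. A separable space can be renormed to have this approximation property if and only if it is reflexive. In Hilbert spaces the approximations can be taken locally $C^{1,1}$, whereas $C^2$ approximation fails in every space of dimension at least two. As an application, almost classical solutions of the Eikonal equation approximate all $1$-Lipschitz data exactly when the norm is differentiable.
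\end{abstract}

\maketitle

\section{Introduction and main results}

All Banach spaces $X$ are real and nonzero, and derivatives are taken in the Fr\'echet sense. We write $\lip(f,E)$ for the Lipschitz constant of $f$ on $E$, $B(x,r)$ for closed balls, $B_X$ and $S_X$ for the unit ball and sphere, and $\|\cdot\|_*$ for the dual norm. A norm is \emph{smooth} if it is differentiable off the origin; its derivative $J$ is then continuous. It is \emph{locally uniformly rotund} (LUR) if $x\in S_X$, $x_n\in B_X$ and $\|x+x_n\|\to2$ imply $x_n\to x$. It is \emph{nowhere flat} if it does not agree with a linear functional on any nonempty open set. Strictly convex norms in dimension at least two are nowhere flat.

Our subject is the following question of Deville and Mudarra \cite[Problem 1.1]{DM}.

\begin{problem}\label{problem}
Suppose that $\Omega\subset X$ is open, $u_0:\overline\Omega\to\R$ is Lipschitz, $\eps>0$ and $k\in\N\cup\{\infty\}$. Can one find $v:\overline\Omega\to\R$, of class $C^k$ on $\Omega$, such that
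$$
v=u_0\ \text{ on }\partial\Omega,\qquad |v-u_0|\le\eps\ \text{ on }\overline\Omega,\qquad \lip(v,\overline\Omega)\le\lip(u_0,\overline\Omega)\,?
$$
\end{problem}

We call such a $v$ a \emph{$C^k$ solution}, and we say that $X$ has property $(P_k)$ if a $C^k$ solution exists for all $\Omega$, $u_0$ and $\eps$.

For $\Omega=X$, Lasry and Lions \cite{LL} found $C^{1,1}$ solutions in Hilbert spaces, and Johanis \cite{Jo} found $C^{1,\alpha}$ solutions in superreflexive spaces; see \cite{HJ,Wa} for higher smoothness. With boundary values, the main theorem of \cite{DM} provides $C^\infty$ solutions in finite dimensional spaces, separable Hilbert spaces and $c_0(\Gamma)$ under the assumption
\begin{equation}\label{strict}
\lip(u_0,\partial\Omega)<\lip(u_0,\overline\Omega).
\end{equation}
The same paper obtains $C^1$ solutions in all Hilbert spaces under \eqref{strict}, and shows that the plane with the $\ell_1$ norm fails $(P_1)$. Its one positive result without \eqref{strict} is an extension theorem in the Euclidean plane, based on Savin's $C^1$ regularity of infinity harmonic functions \cite{Sa}. The recent preprint \cite{OA} extends that regularity to Euclidean $\R^n$. We shall not use infinity harmonic functions.

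We show that the possibility of dropping \eqref{strict} is governed by the rotundity of the dual norm and by the following condition:
\begin{itemize}
\item[(N)] whenever $a_n,b_n\in B_X$ and $\|a_n+b_m\|\to2$ as $n,m\to\infty$, there is $\xi\in S_{X^*}$ such that $\xi(a_n)\to1$ and $\xi(b_n)\to1$.
\end{itemize}
By normalization, it is enough to test (N) on unit vectors.

\begin{theorem}\label{main}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ satisfies {\rm(N)} and the dual norm is LUR, then $X$ has $(P_1)$.
\item If $X$ has $(P_1)$, then $X$ is reflexive, satisfies {\rm(N)}, and has a smooth norm. If in addition the norm is nowhere flat or $\dim X<\infty$, then the dual norm is LUR.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Every uniformly smooth space has $(P_1)$. This includes all Hilbert spaces and all spaces $L^q$ with $1<q<\infty$.
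\item A finite dimensional or uniformly convex space has $(P_1)$ if and only if its norm is smooth.
\item A separable space has $(P_1)$ for some equivalent norm if and only if it is reflexive.
\end{enumerate}
\end{corollary}

The next result gives the optimal regularity. Here and below $d(x)=\dist(x,X\setminus\Omega)$.

\begin{theorem}\label{holder}
For a Banach space $X$ and $0<\alpha\le1$, the following are equivalent.
\begin{itemize}
\item[(a)] The norm is smooth and $J$ is $\alpha$-H\"older on $S_X$.
\item[(b)] There is $C$ such that, for all $\Omega$, $\eps$ and $u_0$ with $\lip(u_0,\overline\Omega)=1$, some $C^1$ solution satisfies
$$
\|Dv(x)-Dv(y)\|_*\le C\left(\frac{\|x-y\|}{\min\{\eps,d(x),d(y)\}}\right)^{\alpha},\qquad x,y\in\Omega.
$$
\end{itemize}
On the other hand, no Banach space of dimension at least two has $(P_2)$.
\end{theorem}

Thus in Hilbert spaces there are always locally $C^{1,1}$ solutions, with an absolute constant $C$. Theorems \ref{main} and \ref{holder} decide $(P_k)$, for every $k$, in all the spaces listed above from \cite{DM}.

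When $(P_k)$ fails, one can still identify the data that admit solutions. Say that $X$ has $(*_k^\lambda)$ if every $1$-Lipschitz function on $X$ is a uniform limit of $\lambda$-Lipschitz $C^k$ functions, and that $X$ has $(*_k)$ if this holds for all $\lambda>1$. Property $(*_k)$ is needed already for $\Omega=X$. It follows from the hypothesis of the general theorem \cite[Theorem 1.4]{DM}, so it holds in all the cases treated there. With $K=\lip(u_0,\overline\Omega)$, define the \emph{coincidence set}
$$
A=\Big\{x\in\Omega:\ \inf_{y\in\partial\Omega}\big(u_0(y)+K\|x-y\|\big)=\sup_{y\in\partial\Omega}\big(u_0(y)-K\|x-y\|\big)\Big\}.
$$

\begin{theorem}\label{general}
Let $X$ have $(*_k)$, and let $\Omega$, $u_0$, $\eps$ be as in Problem \ref{problem}.
\begin{enumerate}
\item There is a function of class $C^k$ on $\Omega\setminus A$ satisfying the three displayed conditions of Problem \ref{problem}.
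\item A $C^k$ solution exists if and only if $u_0|_{\partial\Omega}$ has at least one $K$-Lipschitz extension to $\overline\Omega$ of class $C^k$ on $\Omega$.
\end{enumerate}
\end{theorem}

In the definition of $A$, the infimum exceeds the supremum by at least $2(K-\lip(u_0,\partial\Omega))d(x)$. Hence \eqref{strict} gives $A=\emptyset$, and Theorem \ref{general} contains \cite[Theorems 1.2--1.4]{DM}.

Finally, we settle \cite[Problem 1.5]{DM}, which was solved there when $\lip(u_0,\partial\Omega)<1$.

\begin{theorem}\label{eikonal}
Let $2\le\dim X<\infty$. The norm of $X$ is smooth if and only if the following holds: for every open $\Omega$, every $1$-Lipschitz $u_0:\overline\Omega\to\R$ is a uniform limit of $1$-Lipschitz functions $w$ that equal $u_0$ on $\partial\Omega$, are differentiable on $\Omega$, and satisfy $\|Dw\|_*=1$ almost everywhere in $\Omega$.
\end{theorem}

The set $A$ plays the role of the Aubry set in weak KAM theory. The plan of gaining strictness off $A$ and automatic differentiability on $A$ comes from Fathi and Siconolfi \cite{FS}. In Euclidean $\R^n$, our positive results are boundary value analogues of their theorem and of Bernard's \cite{Be}. The regularity of everywhere differentiable solutions of $\|Du\|_*=1$ in Banach spaces was recently studied by L\^e and Tapia-Garc\'ia \cite{LT}. Other borrowed ideas are credited where they appear, and standard facts on norms are taken from \cite{DGZ}.

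Section \ref{s2} studies the coincidence set. Section \ref{s3} proves Theorem \ref{general} and verifies $(*_1)$ for reflexive spaces. Section \ref{s4} proves Theorem \ref{main} and Corollary \ref{cor}. Sections \ref{s5} and \ref{s6} treat H\"older derivatives and the Eikonal equation. Section \ref{s7} disproves $(P_2)$ and describes the one case that we leave open.

\section{Admissible functions and the coincidence set}\label{s2}

The case $K=0$ is trivial, so we normalize $K=1$ and extend $u_0$ to a $1$-Lipschitz function $f:X\to\R$. A function on $X$ is \emph{admissible} if it is $1$-Lipschitz and equals $f$ on $X\setminus\Omega$.

\begin{fact}\label{fact}
Let $W\subset X$ be open. If $v:X\to\R$ is continuous, and is $1$-Lipschitz on $X\setminus W$ and on every segment contained in $W$, then $v$ is $1$-Lipschitz.
\end{fact}

To see this, cut a segment at its first and last points outside $W$. In particular, a solution of Problem \ref{problem}, extended by $f$, is admissible. All admissible functions lie between the McShane--Whitney extensions
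$$
u^-(x)=\sup_{y\notin\Omega}\big(f(y)-\|x-y\|\big),\qquad u^+(x)=\inf_{y\notin\Omega}\big(f(y)+\|x-y\|\big),
$$
which are admissible unless $\Omega=X$, when $u^\pm=\pm\infty$. For $x\in\Omega$ it suffices to use $y\in\partial\Omega$, so $A=\{x\in\Omega:u^-(x)=u^+(x)\}$. By considering the point of $[x,y]$ at distance $R$ from $x$, we get
\begin{equation}\label{dpp}
u^+(x)=\inf_{b\in S_X}u^+(x-Rb)+R,\qquad u^-(x)=\sup_{a\in S_X}u^-(x+Ra)-R\qquad(0<R<d(x)).
\end{equation}

Fix $\eps>0$, and put $W=\Omega\setminus A$, $L=\max\{u^-,f-\eps\}$ and $U=\min\{u^+,f+\eps\}$. Then $L\le f\le U$ are admissible, and $L<U$ exactly on $W$. Let $\gamma$ be the standard Gaussian measure on $\R$, let $\med$ denote the middle one of three numbers, and define
\begin{equation}\label{defs}
s(x)=\int_\R\med\big(L(x),t,U(x)\big)\,d\gamma(t),\qquad \kappa(x)=\tfrac12\gamma\big([L(x),U(x)]\big).
\end{equation}
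The function $\kappa$ is continuous, and it is positive on $W$.

\begin{lemma}\label{slack}
The function $s$ is admissible, $|s-f|\le\eps$, and $\lim_{r\to0}\lip(s,B(y,r))\le1-2\kappa(y)$ for $y\in W$.
\end{lemma}

\begin{proof}
For each $t$ the integrand is admissible and lies between $L$ and $U$. It is constant on $B(y,r)$ when $L(y)+r\le t\le U(y)-r$.
\end{proof}

A function $g$ is \emph{strictly differentiable} at $x$, with derivative $\xi$, if $\lip(g-\xi,B(x,r))\to0$ as $r\to0$. The next lemma is related to a differentiability criterion of Fitzpatrick \cite{Fi}.

\begin{lemma}\label{diff}
Suppose that $X$ satisfies {\rm(N)} and that the dual norm is LUR. Then $s$ is strictly differentiable at every $x\in A$, with a derivative $G(x)\in S_{X^*}$. In particular, $G$ is continuous on $A$.
\end{lemma}

\begin{proof}
Fix $x\in A$ and $0<R<d(x)$. By \eqref{dpp} there are $a_n\in S_X$ with $f(x+Ra_n)\to f(x)+R$. Call a sequence $(b_n)\subset S_X$ \emph{descending} if $f(x-Rb_n)\to f(x)-R$. Such sequences exist by \eqref{dpp}, and each of them satisfies
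$$
R\|a_n+b_m\|\ge f(x+Ra_n)-f(x-Rb_m)\to2R.
$$
So (N) gives $\xi\in S_{X^*}$ with $\xi(a_n)\to1$ and $\xi(b_n)\to1$. The dual norm is strictly convex, so the condition $\xi(a_n)\to1$ determines $\xi$. Hence the same $\xi$ works for all descending sequences.

Suppose that $u^+$ is not strictly differentiable at $x$ with derivative $\xi$. Then there are $\eta>0$, $z_n\to x$ and $0\ne h_n\to0$ such that
\begin{equation}\label{notstrict}
u^+(z_n+h_n)-u^+(z_n)\ge\xi(h_n)+\eta\|h_n\|.
\end{equation}
For large $n$ choose $b_n\in S_X$ with $u^+(z_n-Rb_n)+R\le u^+(z_n)+\|h_n\|^2$. Since $f\le u^+$ and $f(x)=u^+(x)$, the sequence $(b_n)$ is descending. Let $\xi_n\in S_{X^*}$ norm $Rb_n+h_n$. Then $\xi_n(b_n)\to1$, so $\|\xi+\xi_n\|_*\to2$, and therefore $\xi_n\to\xi$. But
$$
u^+(z_n+h_n)-u^+(z_n)\le\|Rb_n+h_n\|-R+\|h_n\|^2\le\xi_n(h_n)+\|h_n\|^2,
$$
which contradicts \eqref{notstrict}. Replacing $f$ by $-f$ shows that $u^-$ is strictly differentiable at $x$ too. Its derivative is $\xi$, because $u^+-u^-$ has a minimum at $x$.

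For small $r$ we have $L=u^-$ and $U=u^+$ on $B=B(x,r)$. If $|t-f(x)|>r$, the integrand in \eqref{defs} equals $u^+$ throughout $B$ or $u^-$ throughout $B$. Thus
$$
\lip(s-\xi,B)\le\max_\pm\lip(u^\pm-\xi,B)+2\gamma\big([f(x)-r,f(x)+r]\big)\to0\quad\text{as }r\to0.
$$
\end{proof}

\section{Approximation by $C^k$ functions: Proof of Theorem \ref{general}}\label{s3}

We need two tools. The first is a form of the usual gluing argument; compare \cite[Claim 3.1]{DM}.

\begin{claim}\label{glue}
Let $X$ have $(*_k^\lambda)$ for some $\lambda$, and let $W\subset X$ be open. Then $W$ admits $C^k$ partitions of unity. Moreover, let $u:W\to\R$, and let $\Gamma(x)\subset X^*$, $x\in W$, be convex sets. Suppose that each point of $W$ has a neighbourhood on which $u$ is a uniform limit of $C^k$ functions $g$ satisfying $Dg(x)\in\Gamma(x)$. Then for every continuous $\delta:W\to(0,\infty)$ there is $v\in C^k(W)$ with
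$$
|v(x)-u(x)|\le\delta(x),\qquad\dist(Dv(x),\Gamma(x))\le\delta(x),\qquad x\in W.
$$
\end{claim}

\begin{proof}
Let $(V_i)$ be a well-ordered cover of $W$ by open subsets, and put
$$
E_{n,i}=\{x:B(x,4/n)\subset V_i\}\setminus\bigcup_{j<i}V_j.
$$
These sets cover $W$, and for fixed $n$ their mutual distances are at least $4/n$. Discard the empty ones. Approximating $\dist(\cdot,E_{n,i})$ and composing with a cutoff, we obtain $Cn$-Lipschitz $C^k$ functions $\psi_{n,i}:X\to[0,1]$ that equal $1$ near $E_{n,i}$ and vanish at distance at least $1/n$ from it. Here $C$ depends only on $\lambda$. The functions
$$
\varphi_{n,i}=\psi_{n,i}\prod_{m<n}\Big(1-\sum_j\psi_{m,j}\Big)
$$
form a locally finite partition of unity on $W$, subordinate to $(V_i)$, and $\|D\varphi_{n,i}\|_*\le Cn^2$. For fixed $n$ their supports are disjoint.

Now choose the cover so that $\delta_i=\inf_{V_i}\delta>0$ and the approximation hypothesis holds on each $V_i$. Take approximants $g_{n,i}$ with $|g_{n,i}-u|\le2^{-n}\delta_i/(1+Cn^2)$ on $V_i$, and set $v=\sum\varphi_{n,i}g_{n,i}$. Both estimates follow, since $Dv=\sum\varphi_{n,i}Dg_{n,i}+\sum(g_{n,i}-u)D\varphi_{n,i}$.
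\end{proof}

\begin{claim}\label{average}
Let $u:X\to\R$ be a uniform limit of $\lambda$-Lipschitz $C^k$ functions, and let $e\in B_X$. There are $\lambda$-Lipschitz $C^k$ functions $g_t$, converging uniformly to $u$ as $t\to0^+$, such that
$$
\Big|Dg_t(x)(e)-\frac{u(x+te)-u(x)}t\Big|\le2t,\qquad x\in X.
$$
\end{claim}

\begin{proof}
Take an approximant $g$ with $|g-u|\le t^2$, and put $g_t(x)=\frac1t\int_0^tg(x+re)\,dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) We use the notation of Section \ref{s2}. By Lemma \ref{slack}, for each $y\in W$ there is $r_y>0$ such that
\begin{equation}\label{radii}
4r_y\le\dist(y,X\setminus W),\qquad\lip(s,B(y,2r_y))<\lambda_y:=\inf_{B(y,r_y)}(1-\kappa).
\end{equation}
Extend $s|_{B(y,2r_y)}$ to a function $s_y$ on $X$ with the same Lipschitz constant. By $(*_k)$, $s_y$ is a uniform limit of $C^k$ functions with derivatives in $\Gamma_y=\lambda_yB_{X^*}$. For $z\in W$, let $\Gamma(z)$ be the convex hull of the union of those $\Gamma_y$ for which $z\in B(y,r_y)$. Then $\Gamma(z)\subset(1-\kappa(z))B_{X^*}$. Apply Claim \ref{glue} to $s$ with
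\begin{equation}\label{delta}
\delta=\min\{\eps,\ \kappa,\ \dist(\cdot,X\setminus W)^2\}.
\end{equation}
We obtain $v\in C^k(W)$ with $\|Dv\|_*\le1$. Extended by $s$ off $W$, it is continuous on $X$. By Fact \ref{fact} it is admissible. Also $|v-f|\le2\eps$, which suffices because $\eps$ is arbitrary.

(2) Necessity is clear. Let $w$ be admissible and $C^k$ on $\Omega$, and let $v$ be as above. Choose $\theta\in C^\infty(\R)$ vanishing near $0$, with $0\le\theta'\le1$ and $|\theta(t)-t|\le\eps$. Put $\tilde v=w+\theta\circ(v-w)$. By the mean value theorem, each increment of $\tilde v$ is a convex combination of the corresponding increments of $w$ and $v$. So $\tilde v$ is admissible, and $|\tilde v-f|\le3\eps$. It is $C^k$ on $W$. Since $v=w$ on $A$, it equals $w$ near $A$.
\end{proof}

\subsection{Reflexive spaces}

The following auxiliary result spares us any separability or approximation hypothesis in Theorem \ref{main}. A version with an unspecified constant is stated in the preprint \cite{FK}; we do not use it.

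\begin{proposition}\label{reflexive}
Every reflexive Banach space has $(*_1)$.
\end{proposition}

We first show that the constant improves by itself. The iteration is modelled on the Frank--Wolfe method of convex optimization.

\begin{lemma}\label{improve}
Let $X$ be reflexive, with a smooth dual norm. If $X$ has $(*_1^\lambda)$ for some $\lambda$, then $X$ has $(*_1)$.
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz, $0<\eta<1$ and $C=\lambda+1$. For any continuous $e:X\to B_X$ and $\delta:X\to(0,\eta]$ there is $h\in C^1(X)$ with
\begin{equation}\label{direction}
|h-f|\le\delta,\qquad\|Dh\|_*\le C,\qquad Dh(x)(e(x))\le1+2\eta.
\end{equation}
Indeed, apply Claim \ref{glue} with $\Gamma(x)=\{\zeta\in\lambda B_{X^*}:\zeta(e(x))\le1+\eta\}$. Near a point $y$, Claim \ref{average} with the vector $e(y)$ supplies the approximants.

The function $\Theta(\xi)=(\eta^2+\|\xi\|_*^2)^{1/2}$ has a continuous derivative $D\Theta:X^*\to B_X$. Let $C\tau(\xi)$ be the supremum of those $r\le1$ for which $D\Theta$ has oscillation at most $\eta/C$ on $B(\xi,r)$. Then $\tau$ is positive and Lipschitz, and
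\begin{equation}\label{step}
\Theta(\xi+t\zeta)\le\Theta(\xi)+t\zeta(D\Theta(\xi))+\eta t\qquad(0\le t\le\tau(\xi),\ \|\zeta\|_*\le C).
\end{equation}
Fix $\chi\in C^1(\R)$ with $\chi(0)=0$, $0\le\chi'\le1$ and $\chi=1$ on $[2,\infty)$. Starting from $\psi_0=0$, we define continuous maps $\psi_n:X\to X^*$. By a partition of unity, choose $t_n\in C^1(X)$ with $\frac12\tau\circ\psi_{n-1}\le t_n\le\tau\circ\psi_{n-1}$, and put
$$
\varphi_n=\chi(t_1+\dots+t_n)-\chi(t_1+\dots+t_{n-1}),
$$
so that $0\le\varphi_n\le t_n$. Take $h_n$ as in \eqref{direction} for $e=D\Theta\circ\psi_{n-1}$ and $\delta=2^{-n}\eta/(1+\|D\varphi_n\|_*)$. Set $\psi_n=\psi_{n-1}+\varphi_nDh_n$.

Since $\sum\varphi_n\le1$, the sequence $\psi_n(x)$ converges in norm for every $x$. Hence $\inf_nt_n(x)>0$, and some partial sum of $\sum t_n$ exceeds $2$ near $x$. So $(\varphi_n)$ is a locally finite partition of unity. By \eqref{direction} and \eqref{step}, $\Theta(\psi_n)\le\Theta(\psi_{n-1})+(1+3\eta)\varphi_n$, whence $\|\sum\varphi_nDh_n\|_*\le1+4\eta$. The $C^1$ function $g=\sum\varphi_nh_n$ therefore satisfies $|g-f|\le\eta$ and
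$$
\|Dg\|_*\le1+4\eta+\sum|h_n-f|\,\|D\varphi_n\|_*\le1+5\eta.
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflexive}]
On a reflexive space, the LUR norms with LUR dual norms are dense among equivalent norms \cite[Section II.4 and Chapter VII]{DGZ}. Property $(*_1)$ passes to limits of norms, so we may assume that the norm is smooth and LUR. Closed subspaces inherit these properties, and their dual norms are smooth. By Lemma \ref{improve}, it is enough to obtain $(*_1^\lambda)$ for some $\lambda$.

We use induction on the density character. A separable space with a Lipschitz $C^1$ bump function has $(*_1^\lambda)$ for some $\lambda$ \cite[Corollary 15]{HJ}, and a smooth norm provides such a bump. Let $X$ be nonseparable. It has a projectional resolution of the identity \cite[Chapter VI]{DGZ}. Thus there are a limit ordinal $\mu$ and projections $(P_\alpha)_{\alpha\le\mu}$ of norm at most one with the following properties: $P_0=0$, $P_\mu=I$, $P_\alpha P_\beta=P_{\min\{\alpha,\beta\}}$, each map $\alpha\mapsto P_\alpha x$ is continuous, and $P_\alpha X$ has smaller density than $X$ for $\alpha<\mu$. Put
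$$
j_\alpha(x)=\tanh\|P_{\alpha+1}x-P_\alpha x\|,\qquad O_\alpha=\{j_\alpha>0\}\qquad(\alpha<\mu).
$$
The $j_\alpha$ are $2$-Lipschitz, and by continuity $(j_\alpha(x))_\alpha\in c_0([0,\mu))$ for each $x$. We use these jumps to make a supremum locally finite, a device of Talagrand and Haydon (see \cite{Ha}).

Let $f$ be $1$-Lipschitz. Fix $\theta\in C^1(\R)$ with $\theta(t)=2t$ for $t\le1$ and $\theta(t)=-t$ for $t\ge2$, and put
$$
H_\beta(x)=f(P_\beta x)+\theta(\|x-P_\beta x\|),\qquad M(x)=\max_{\beta\le\mu}H_\beta(x).
$$
These functions are Lipschitz, and $f\le M\le f+C$. Here and below $C$ and $C_1$ are absolute constants.

\smallskip
\noindent\textbf{1.} For each $x\ne0$ there are $\alpha<\mu$ and $\beta\in\{\alpha,\alpha+1\}$ with $x\in O_\alpha$ and $H_\beta(x)=M(x)$. Indeed, if the largest maximizer $\beta$ is less than $\mu$, then $P_{\beta+1}x\ne P_\beta x$, and we take $\alpha=\beta$. Otherwise $M(x)=f(x)$, so no $\beta$ satisfies $0<\|x-P_\beta x\|\le1$. The least $\beta$ with $P_\beta x=x$ is then a successor $\alpha+1$, as required.

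\smallskip
\noindent\textbf{2.} Let $i=(\alpha,\beta)$, with $\alpha<\mu$ and $\beta\in\{\alpha,\alpha+1\}$. The induction hypothesis and Claim \ref{glue} give a $C^1$ function $F_i$ on $O_\alpha\cap P_{\alpha+1}X$ with $\|DF_i\|_*\le3$ and $|F_i-f\circ P_\beta|\le j_\alpha$. For $x\in O_\alpha$ define
$$
h_i(x)=F_i(P_{\alpha+1}x)+\theta\Big(\sqrt{\|x-P_\beta x\|^2+j_\alpha(x)^2}\Big)+\big(3+\lip(\theta,\R)\big)j_\alpha(x).
$$
Then $h_i\in C^1(O_\alpha)$, $\|Dh_i\|_*\le C$ and $H_\beta+2j_\alpha\le h_i\le H_\beta+C_1j_\alpha$. Consider the equation in $t$
\begin{equation}\label{implicit}
\sum_{i:\,x\in O_\alpha}\rho_i(x,t)^2=1,\qquad\text{where}\quad\rho_i(x,t)=\frac{\max\{h_i(x)-t,0\}}{j_\alpha(x)}.
\end{equation}
Fix $x_0\ne0$. By Step 1 there are $i$ and $c>0$ with $h_i-j_\alpha>M+c$ near $x_0$. So, near $x_0$, the sum exceeds $1$ for $t\le M(x)+c$. For $t\ge M(x)+c$, only indices with $j_\alpha(x)>c/C_1$ contribute. If $\|x-x_0\|<c/(8C_1)$, these belong to the finite set of indices with $j_\alpha(x_0)>c/(2C_1)$, and for all indices in this set $j_\alpha(x)>0$. In this range of $t$ the sum is therefore $C^1$. It has negative $t$-derivative wherever it is positive, and it vanishes for $t\ge M(x)+C_1$.

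By the implicit function theorem, \eqref{implicit} defines a $C^1$ function $t=g(x)$ on $X\setminus\{0\}$, and $M\le g\le M+C_1$. Differentiating \eqref{implicit} shows that $Dg$ is a convex combination of the functionals $Dh_i-\rho_iDj_\alpha$, with weights proportional to $\rho_i/j_\alpha$. As $0\le\rho_i\le1$, the function $g$ extends to a $C$-Lipschitz function on $X$. Compose it with a $1$-Lipschitz $C^1$ function on $\R$ that is constant near $g(0)$ and within $1$ of the identity. The result is a $C$-Lipschitz $C^1$ function on $X$ within an absolute constant of $f$. Rescaling gives $(*_1^C)$.
\end{proof}

\section{Approximation by $C^1$ functions: Proof of Theorem \ref{main}}\label{s4}

\begin{lemma}\label{james}
A Banach space with a smooth norm satisfying {\rm(N)} is reflexive.
\end{lemma}

\begin{proof}
It suffices to consider a separable closed subspace $Y$. Its norm is smooth, so $Y^*$ is separable. Hence every $y^{**}\in S_{Y^{**}}$ is the weak$^*$ limit of a sequence $(a_n)\subset B_Y$. Then $\|a_n+a_m\|\to2$, and (N) shows that $y^{**}$ attains its norm. By James' theorem $Y^*$ is reflexive, and so is $Y$.
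\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The norm is smooth because its dual is LUR. By Lemma \ref{james} and Proposition \ref{reflexive}, $X$ is reflexive and has $(*_1)$. In view of Theorem \ref{general}(1), we may assume that $A\ne\emptyset$. We repeat the proof of that result with smaller sets $\Gamma_y$.

Let $G$ be as in Lemma \ref{diff}. For $y\in W$ choose $\pi(y)\in A$ with $\|y-\pi(y)\|\le2\dist(y,A)$, and choose $e_y\in S_X$ with $G(\pi(y))(e_y)=1$. With $r_y$ and $\lambda_y$ as in \eqref{radii}, put
$$
\omega_y=\lip\big(s-G(\pi(y)),B(y,2r_y)\big)+2r_y,\qquad\Gamma_y=\{\zeta\in\lambda_yB_{X^*}:\zeta(e_y)\ge1-\omega_y\}.
$$
Claim \ref{average}, applied to $s_y$ and $e_y$ with $t\le r_y$, shows that on $B(y,r_y)$ the function $s$ is a uniform limit of $C^1$ functions with derivatives in $\Gamma_y$. Define $\Gamma(z)$ from these sets as before, and let $\delta$ be given by \eqref{delta}. We obtain an admissible $v$ with $|v-f|\le2\eps$, equal to $s$ off $W$ and of class $C^1$ on $W$, such that
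$$
|v(z)-s(z)|\le\delta(z),\qquad\dist(Dv(z),\Gamma(z))\le\delta(z),\qquad z\in W.
$$

Fix $x\in A$. Since $|v(z)-s(z)|\le\|z-x\|^2$ for all $z$, we have $Dv(x)=G(x)$. As $G$ is continuous on $A$, it remains to show that $Dv(z)\to G(x)$ when $z\to x$ in $W$. If $y\to x$ in $W$, then $r_y\to0$ and $G(\pi(y))\to G(x)$, so $\omega_y\to0$ by strict differentiability. Every $\zeta\in\Gamma_y$ satisfies
$$
\|\zeta+G(x)\|_*\ge(\zeta+G(x))(e_y)\ge2-\omega_y-\|G(\pi(y))-G(x)\|_*.
$$
Since the dual norm is LUR, $\sup_{\zeta\in\Gamma_y}\|\zeta-G(x)\|_*\to0$ as $y\to x$. Finally, $z\in B(y,r_y)$ implies $\|y-x\|\le\frac43\|z-x\|$ by \eqref{radii}. Hence $\sup_{\zeta\in\Gamma(z)}\|\zeta-G(x)\|_*\to0$ as $z\to x$, and $Dv(z)\to G(x)$.
\end{proof}

If $X$ also has $(*_k)$, the same proof gives a $C^1$ solution which is $C^k$ on $\Omega\setminus A$.

For the converse, note that under $(P_k)$ every $1$-Lipschitz $f:X\to\R$ and every open $\Omega$ have an admissible function of class $C^k$ on $\Omega$. We also use the following immediate consequence of the Lipschitz condition.

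\begin{fact}\label{rigid}
If $y,z\notin\Omega$ and $f(z)-f(y)=\|z-y\|$, then every admissible function is affine on $[y,z]$ and equals $f$ there.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}(2)]
\textbf{1.} Let $f=\|\cdot\|$ and $\Omega=\{\frac12<\|x\|<2\}$. By Fact \ref{rigid}, $f$ is the only admissible function. Hence the norm is smooth.

\smallskip
\noindent\textbf{2.} Let $a_n,b_n\in S_X$ with $\|a_n+b_m\|\to2$. Put $\eps_n=\sup_{i,j\ge n}(2-\|a_i+b_j\|)$, so that $\eps_n\to0$ and $\|a_n+b_m\|\ge2-\eps_n-\eps_m$ for all $n,m$. The $1$-Lipschitz function
$$
f(x)=\sup_n\big(1-\eps_n-\|x-a_n\|\big)
$$
satisfies $f(a_n)\ge1-\eps_n$ and $f(-b_n)\le-1+\eps_n$. Let $\Omega$ be the open unit ball, and let $v$ be admissible and differentiable at $0$. Then $v(0)=0$, and for $0<t<1$ we have $v(ta_n)\ge t-\eps_n$ and $v(-tb_n)\le-t+\eps_n$. Letting $n\to\infty$ and then $t\to0$, we find that $\xi=Dv(0)$ satisfies $\xi(a_n)\to1$ and $\xi(b_n)\to1$. This proves (N), and $X$ is reflexive by Lemma \ref{james}.

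\smallskip
\noindent\textbf{3.} In finite dimensions the dual of a smooth norm is strictly convex, hence LUR. Assume now that the norm is nowhere flat and that the dual norm is not LUR. There are $\xi,\xi_k\in S_{X^*}$ with $\|\xi+\xi_k\|_*\to2$ and $\inf_k\|\xi-\xi_k\|_*>0$. Let $e_k\in S_X$ norm $\xi+\xi_k$, so that $J(e_k)=(\xi+\xi_k)/\|\xi+\xi_k\|_*$. After passing to a subsequence,
\begin{equation}\label{bad}
\xi(e_k)\to1,\qquad\inf_k\|J(e_k)-\xi\|_*>0,\qquad e_k\to e\ \text{ weakly}.
\end{equation}
Thus $e\in S_X$ and $J(e)=\xi$. We shall force the derivatives $J(e_k)$ at points tending to $0$.

Let $\rho=\|\cdot\|-\xi\ge0$. Since the norm is nowhere flat, there are $x_k\to0$ with $\|x_k\|<\frac12$ and $\sigma_k:=\rho(2e+x_k)>0$. We may arrange that $\|x_j\|\le\sigma_k/8$ for $j>k$. The functional $\zeta_k=J(2e+x_k)-\xi$ satisfies $\zeta_k\le\rho$, $\|\zeta_k\|_*\le2$ and $\zeta_k(2e+x_k)=\sigma_k$. By \eqref{bad}, the numbers $\delta_k=\rho(e_k)$ are positive and tend to $0$. Passing to a subsequence of $(e_k)$ only, we may assume that
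$$
\delta_k\le\sigma_k/16,\qquad\delta_{k+1}\le\delta_k/2,\qquad|\zeta_k(e_j-e)|\le\sigma_k/4\quad(j\ge k).
$$
Put $y_k=x_k-e_k$, $z_k=x_k+e_k$, and
$$
f(x)=\inf_j\big(2\delta_j+\xi(y_j)+\|x-y_j\|\big)=\xi(x)+\inf_j\big(2\delta_j+\rho(x-y_j)\big).
$$
This function is $1$-Lipschitz, and $f(y_k)\le\xi(y_k)+2\delta_k$. At $x=z_k$, every term of the last infimum is at least $4\delta_k$. For $j<k$ this follows from $\delta_j\ge2\delta_k$, for $j=k$ from $\rho(2e_k)=2\delta_k$, and for $j>k$ from
$$
\rho(z_k-y_j)\ge\zeta_k(2e+x_k)+\zeta_k(e_k-e)+\zeta_k(e_j-e)-\zeta_k(x_j)\ge\sigma_k/4.
$$
Therefore $f(z_k)-f(y_k)\ge2\xi(e_k)+2\delta_k=2=\|z_k-y_k\|$.

Let $\Omega=\{\|x\|<\frac12\}$, and let $v$ be admissible and $C^1$ on $\Omega$. By Fact \ref{rigid}, $Dv(x_k)(e_k)=1$, so $J(e_k)=Dv(x_k)\to Dv(0)$. It follows that $Dv(0)(e)=1$, that is, $Dv(0)=\xi$. This contradicts \eqref{bad}.
\end{proof}

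\subsection{Uniformly smooth, uniformly convex and finite dimensional spaces}

\begin{lemma}\label{compact}
Suppose that the norm is smooth, and that $(a_n)$ has a convergent subsequence whenever $a_n,b_n\in S_X$ and $\|a_n+b_m\|\to2$. Then $X$ has $(P_1)$.
\end{lemma}

\begin{proof}
Applying the hypothesis to subsequences, we see that any such $(a_n)$ and $(b_n)$ are relatively compact. Cluster points $a$ of the first and $b$ of the second satisfy $\|a+b\|=2$, so $J(a)=J(b)$. This common functional verifies (N).

Next let $\xi\in S_{X^*}$ and $\xi_n\in B_{X^*}$ with $\|\xi+\xi_n\|_*\to2$. Choose $a_n\in S_X$ with $(\xi+\xi_n)(a_n)\to2$. Then $\|a_n+a_m\|\to2$, so every subsequence has a further subsequence along which $a_n$ converges to some $a$. Along it $\xi_n(a)\to1=\xi(a)$, and $\xi_n\to\xi$ by \v Smulyan's lemma. So the dual norm is LUR, and Theorem \ref{main}(1) applies.
\end{proof}

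\begin{proof}[Proof of Corollary \ref{cor}(1) and (2)]
If $X$ is uniformly smooth, its dual is uniformly convex, hence LUR. Let $a_n,b_n\in S_X$ and $\|a_n+b_m\|\to2$. Uniform convexity of the dual gives $J(a_n+b_m)-J(a_n)\to0$ and $J(a_n+b_m)-J(b_m)\to0$. So $J(a_n)$ and $J(b_m)$ converge to a common limit, which verifies (N). This proves (1).

In a uniformly convex space, $\|a_n+b_m\|\to2$ gives $a_n-b_m\to0$, so $(a_n)$ is Cauchy. In finite dimensions $S_X$ is compact. Thus (2) follows from Lemma \ref{compact} and Theorem \ref{main}(2).
\end{proof}

\subsection{Separable reflexive spaces}

The renorming below adapts the method of Odell and Schlumprecht \cite{OS}, who treated one sequence. A related result for two sequences is due to Halbeisen and Odell \cite{HO}. We need the new norm to be smooth as well.

\begin{proof}[Proof of Corollary \ref{cor}(3)]
Reflexivity is necessary by Theorem \ref{main}(2). Let $X$ be separable and reflexive, and fix an equivalent smooth LUR norm $|\cdot|$. Enumerate as $(q_i)$ the functions
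$$
x\mapsto\big(|c+x|^{2j}+|c-x|^{2j}\big)^{1/(2j)},
$$
where $j\in\N$ and $c$ runs over a countable dense subset of $X\setminus\{0\}$. They are even, convex, $2$-Lipschitz and $C^1$, and $q_i\ge|\cdot|$. Choose $\lambda_i>0$ with $\sum\lambda_i(1+q_i(0))^2<1$, and put $\Psi=\sum\lambda_iq_i^2$. Then $\Psi$ is $C^1$ and Lipschitz on bounded sets, and $\{\Psi\le1\}$ is the unit ball of an equivalent norm $\|\cdot\|$. On its sphere $D\Psi(x)(x)\ge1-\Psi(0)>0$, so this norm is smooth by the implicit function theorem.

We check the hypothesis of Lemma \ref{compact}. Let $\|a_n\|=\|b_n\|=1$ and $\|a_n+b_m\|\to2$. We may assume that $a_n\to a$ weakly. For $0<\sigma<1$ put $x_{nm}=\sigma a_n+(1-\sigma)b_m$. Then $\|x_{nm}\|\to1$, so $\Psi(x_{nm})\to1$. Hence, for each $q=q_i$, the nonnegative quantity $\sigma q(a_n)^2+(1-\sigma)q(b_m)^2-q(x_{nm})^2$ tends to $0$. It is the sum of the two nonnegative terms
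$$
\sigma(1-\sigma)\big(q(a_n)-q(b_m)\big)^2\quad\text{and}\quad\big(\sigma q(a_n)+(1-\sigma)q(b_m)\big)^2-q(x_{nm})^2.
$$
So $q(a_n)$, $q(b_m)$ and $q(x_{nm})$ have a common limit. For any $c\in X$, the same is then true of $M_c(x)=\max_\pm|c\pm x|$, which can be approximated by the $q_i$ uniformly on bounded sets. By scaling, we may define
$$
T(c,t)=\lim_nM_c(ta_n)=\lim_mM_c(tb_m)=\lim_{n,m}M_c\big(\sigma a_n+(t-\sigma)b_m\big)\qquad(0\le\sigma\le t).
$$
Since $M_c(x+y)\le\max_\pm M_{c\pm x}(y)$, we obtain
$$
T(c,t)\le\liminf_n\max_\pm T(c\pm\sigma a_n,t-\sigma).
$$
The functions involved are equi-Lipschitz in $(c,\sigma,t)$. Given $\eta>0$, compactness therefore allows us to choose $n_1<n_2<\cdots$ such that
$$
T(c,t)\le\max_\pm T(c\pm\sigma a_{n_k},t-\sigma)+2^{-k}\eta
$$
for $0\le\sigma\le t\le1$ and all $c$ in the absolutely convex hull of $0,a_{n_1},\dots,a_{n_{k-1}}$. Iterate this from $(c,t)=(0,1)$, and note that $T(c,0)=|c|$. For any finite family of convex coefficients $\sigma_k$ we get
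$$
\lim_n|a_n|\le\max_\pm\Big|\sum_k\pm\sigma_ka_{n_k}\Big|+\eta\le|a|+\sup_{|\xi|_*\le1}\sum_k\sigma_k|\xi(a_{n_k}-a)|+\eta.
$$
The functions $\xi\mapsto|\xi(a_{n_k}-a)|$ are continuous, uniformly bounded and pointwise null on the weak$^*$ compact dual ball. So they are weakly null in the space of continuous functions, and by Mazur's theorem the last supremum can be made arbitrarily small. Thus $\lim|a_n|\le|a|$. Since $|\cdot|$ is LUR, $a_n\to a$ in norm.
\end{proof}

\section{Approximation by functions with H\"older derivative}\label{s5}

Here we prove the equivalence in Theorem \ref{holder}. For (b)$\Rightarrow$(a), take $u_0=\|\cdot\|$ on $\{\frac12\le\|x\|\le2\}$, where the norm is the only solution.

Assume (a). Put $p=1+\alpha$ and $\Delta_hw(x)=w(x+h)+w(x-h)-2w(x)$. By homogeneity the derivative $p\|x\|^\alpha J(x)$ of $\|x\|^p$ is $\alpha$-H\"older on $X$. Hence $\Delta_h(\|\cdot\|^p)\le\Lambda\|h\|^p$ for some $\Lambda$. In this section constants depend only on $\alpha$ and $\Lambda$.

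The operator in the next lemma rests on Kry\v stof's version \cite{Kr} of Ilmanen's insertion lemma, which Johanis \cite{Jo} used for $\Omega=X$. Properties (ii) and (iii) will let us keep the boundary values.

\begin{lemma}\label{operator}
There is $C_0\ge2$ such that, for each $t>0$ and each $1$-Lipschitz $g:X\to\R$, there is a $1$-Lipschitz differentiable function $Q=Q_tg$ with $|Q-g|\le t$ and the following properties.
\begin{itemize}
\item[(i)] $|Q(x+h)-Q(x)-DQ(x)(h)|\le C_0t^{-\alpha}\|h\|^p$ and $\|DQ(x+h)-DQ(x)\|_*\le6C_0t^{-\alpha}\|h\|^\alpha$ for all $x,h$.
\item[(ii)] If $g$ is admissible and $d(x)>t$, then $u^-(x)\le Q(x)\le u^+(x)$.
\item[(iii)] If $x\in X$ and $\xi\in X^*$ satisfy $|g(x+h)-g(x)-\xi(h)|\le\|h\|^p/(pt^\alpha)$ for all $h$, then $Q(x)=g(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\Lambda/(pt^\alpha)$, and let $\mathcal C$ be the class of functions $w:X\to\R$ with $\Delta_hw\le M\|h\|^p$ for all $h$. It is stable under translations, addition of affine functions, convex combinations and finite-valued infima. The kernel $k(h)=\|h\|^p/(pt^\alpha)+\alpha t/p$ belongs to $\mathcal C$. By Young's inequality $k(h)\ge\|h\|$, with equality when $\|h\|=t$. Therefore
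$$
g^+(x)=\inf_y\big(g(y)+k(x-y)\big),\qquad g^-(x)=\sup_y\big(g(y)-k(x-y)\big)
$$
satisfy $g^+\in\mathcal C$, $g^-\in-\mathcal C$ and $g-t\le g^-\le g\le g^+\le g+t$.

Let $\overline g$ be the least majorant of $g$ in $\mathcal C$, and let $Q$ be the greatest minorant of $\overline g$ in $-\mathcal C$. Then $g^-\le Q\le\overline g\le g^+$. This gives $|Q-g|\le t$ and, by \eqref{dpp}, property (ii). Since $\overline g(\cdot+h)+\|h\|$ is a majorant of $g$ in $\mathcal C$, the function $\overline g$ is $1$-Lipschitz. In the same way, so is $Q$. In the situation of (iii), the functions $y\mapsto g(x)+\xi(y-x)\pm\|y-x\|^p/(pt^\alpha)$ are a majorant of $g$ in $\mathcal C$ and a minorant of $g$ in $-\mathcal C$. So $Q$ lies between them, and $Q(x)=g(x)$.

For fixed $h$, the function $\frac12\big(Q(\cdot+h)+Q(\cdot-h)-M\|h\|^p\big)$ belongs to $-\mathcal C$ and lies below $\overline g$, hence below $Q$. Thus $|\Delta_hQ|\le M\|h\|^p$. Consecutive terms of the sequence $2^n(Q(x+2^{-n}h)-Q(x))$ therefore differ by at most $2^{n-(n+1)p}M\|h\|^p$. So the sequence has a limit $\ell_x(h)$, and
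$$
|Q(x+h)-Q(x)-\ell_x(h)|\le\frac{M}{2^p-2}\|h\|^p.
$$
The bound on second differences also gives $\ell_x(h)+\ell_x(h')=2\ell_x(\frac{h+h'}2)=\ell_x(h+h')$. As $|\ell_x(h)|\le\|h\|$, the map $\ell_x$ is linear. This proves the first estimate in (i). The second follows by applying the first to the increments $h$ and $h+h'$ at $x$, and to $h'$ at $x+h$, where $\|h'\|=\|h\|$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Choose $0<\theta\le\frac12$ with $pC_0\theta^\alpha\le1$, and put $t_n=\theta^n\eps/2$ for $n\ge0$. Define
$$
v_{-1}=f,\qquad v_n=\med\big(u^-,Q_{t_n}v_{n-1},u^+\big).
$$
Each $v_n$ is admissible and $|v_n-v_{n-1}|\le t_n$. So $v_n$ converges to an admissible $v$ with $|v-f|\le\eps$. By (ii), $v_n=Q_{t_n}v_{n-1}$ on $\{d>t_n\}$. If $d(x)>2t_n$, then for all $h$
$$
|v_n(x+h)-v_n(x)-Dv_n(x)(h)|\le C_0t_n^{-\alpha}\|h\|^p\le\frac{\|h\|^p}{p\,t_{n+1}^\alpha}.
$$
For $\|h\|\le t_n$ this follows from (i), and for $\|h\|>t_n$ it holds because the left side is at most $2\|h\|$. By (iii), $v_{n+1}(x)=v_n(x)$. The sets $\{d>2t_n\}$ increase with $n$, so $v=Q_{t_n}v_{n-1}$ on $\{d>2t_n\}$.

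Given $x,y\in\Omega$, let $n$ be least such that $2t_n<\min\{d(x),d(y)\}$. Then $t_n\ge\frac\theta2\min\{\eps,d(x),d(y)\}$, and (i) gives the estimate in (b).
\end{proof}

\section{Almost classical solutions of the Eikonal equation}\label{s6}

We use a theorem of Deville and Jaramillo \cite{DJ}, in the following special case of \cite[Proposition 4.2]{DM}.

\begin{proposition}\label{DJ}
Let $2\le\dim X<\infty$, let $\Omega\subset X$ be open, and let $H:\Omega\times X^*\to\R$ be continuous, with $H(x,0)\le0$ and with $H(x,\xi)>0$ for $\|\xi\|_*\ge3$. For each $\eps>0$ there is a continuous $u:\overline\Omega\to[-\eps,\eps]$, zero on $\partial\Omega$ and differentiable on $\Omega$, such that $H(x,Du(x))\le0$ on $\Omega$, with equality almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{eikonal}]
If the norm is smooth, Corollary \ref{cor}(2) gives a $C^1$ solution $v$ for the data $\Omega$, $u_0$, $\eps$. As in \cite{DM}, apply Proposition \ref{DJ} to $H(x,\xi)=\|\xi+Dv(x)\|_*-1$ and put $w=u+v$. Then $w=u_0$ on $\partial\Omega$, $|w-u_0|\le2\eps$, and $\|Dw\|_*\le1$ on $\Omega$ with equality almost everywhere. By Fact \ref{fact}, $w$ is $1$-Lipschitz.

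Conversely, for $u_0=\|\cdot\|$ on $\{\frac12\le\|x\|\le2\}$, Fact \ref{rigid} forces $w=\|\cdot\|$. So the norm is differentiable off the origin.
\end{proof}

\section{Higher smoothness and flat norms}\label{s7}

The following example completes the proof of Theorem \ref{holder}. For the Euclidean norm it is familiar; see, for instance, the introduction of \cite{LT}.

\begin{example}
If $\dim X\ge2$, there are an open ball $\Omega$ and a $1$-Lipschitz function $f$, not of class $C^2$ on $\Omega$, such that $f$ is the only admissible function.
\end{example}

\begin{proof}
Let $E$ be a point or a closed half-line, and let $f=\dist(\cdot,E)$. If $c\in E$ is nearest to $x$, convexity and the Lipschitz condition give $f(c+t(x-c))=t\|x-c\|$ for all $t\ge0$. By Fact \ref{rigid}, $f$ is the only admissible function for any open ball disjoint from $E$.

If the norm is not $C^2$ off the origin, take $E=\{0\}$. Suppose that it is $C^2$. Since $J$ is not constant on the connected set $X\setminus\{0\}$, the Hessian of the norm at some $e\in S_X$ is positive in some direction $\tau$. The vector $e$ lies in the kernel of this Hessian, so we may assume that $J(e)(\tau)=0$. The convex function $\varphi(t)=\|e+t\tau\|$ then has $\varphi'(0)=0<\varphi''(0)$. For $E=\{-r\tau:r\ge0\}$ we get $f(e+t\tau)=\varphi(\max\{t,0\})$, which is not twice differentiable at $t=0$. Take for $\Omega$ the open ball with centre $e$ and radius $\frac12$.
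\end{proof}

Adding one dimension turns Theorem \ref{main} into an equivalence for all Banach spaces.

\begin{proposition}
A Banach space $X$ satisfies {\rm(N)} and has an LUR dual norm if and only if $X\oplus_2\R$ has $(P_1)$.
\end{proposition}

\begin{proof}
The norm of $Y=X\oplus_2\R$ is nowhere flat, because $t\mapsto\|(x,t)\|$ is strictly convex for $x\ne0$. So it suffices to see that each of the two conditions holds for $X$ exactly when it holds for $Y$. For the LUR property this is standard, and (N) passes to subspaces. Suppose that $X$ satisfies (N), and let $(a_n,s_n),(b_n,t_n)\in B_Y$ with $\|(a_n+b_m,s_n+t_m)\|\to2$. By uniform convexity of the Euclidean plane, $(\|a_n\|,s_n)$ and $(\|b_n\|,t_n)$ tend to the same unit vector $(r,s)$, and $\|a_n+b_m\|\to2r$. The functional $(r\xi,s)$ verifies (N), where $\xi$ is given by (N) for $a_n/\|a_n\|$ and $b_n/\|b_n\|$ if $r>0$, and is arbitrary if $r=0$.
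\end{proof}

We have not determined whether the flatness assumption can be removed from Theorem \ref{main}(2) for $X$ itself. Thus $(P_1)$ remains undecided only for infinite dimensional reflexive spaces whose norm is smooth, satisfies (N), is linear on some open set, and has a dual norm that is not LUR.

\end{document}
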